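\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CDlin}{\textsc{Constant-Delay}$_{lin}$\xspace}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Enum}{\mathsf{Enum}}

\title{First-order query enumeration on structures of\\
bounded degree via least witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Over structures of bounded degree, the answers to a first-order query can be
  enumerated with constant delay after a linear time precomputation. This is a
  theorem of Durand and Grandjean, which Kazana and Segoufin obtained with
  lexicographical output and constants triply exponential in the size of the
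  query. We give a short and self-contained proof of the latter version. It
  rests on one observation: the least witness for a quantifier above a
  threshold $t$ is either close to the elements already chosen, or is one of
  the first few elements of its neighborhood type from $t$ on. Restricted to
  these candidates, the naive evaluation algorithm already has the required
  complexity.
\end{abstract}

\section{Introduction.}

The query evaluation problem asks for all tuples of a database that satisfy a
given formula. For first-order logic (FO) there is an obvious algorithm, which
runs one loop over the domain for each variable, free or quantified. It finds
the answers in lexicographical order and without repetition, but its running
time is a polynomial whose exponent grows with the formula.

On structures of bounded degree much better is possible. Seese~\cite{Seese96}
proved that an FO sentence can be checked in linear time, and Frick and
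Grohe~\cite{FG04} that a constant factor triply exponential in the size of the
sentence suffices. A formula with free variables may have more than linearly
many answers, so one asks instead for a linear time precomputation after which
the answers come out with constant \emph{delay}. Durand and
Grandjean~\cite{DG07} showed that this is achievable. Kazana and
Segoufin~\cite{KS11} achieved it with triply exponential constants and in
lexicographical order. Theirs is the theorem that we prove here.

The proofs we know of begin by transforming the query. In~\cite{DG07} the
structure is encoded by bijections, quantifiers are eliminated and the result
is put in disjunctive normal form, with no elementary bound on the constants
(see also~\cite{Lindell08}). In~\cite{KS11} Gaifman's locality
theorem~\cite{Gaifman82} is used to split the query according to how the free
variables cluster, the type of each cluster, and the position of each variable
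in its cluster. The algorithm of~\cite{FG04} selects the relevant cases, each
case is enumerated by induction on its clusters, and the resulting lists are
merged. A recent account of this method, which treats rare and frequent types
separately, is given by Lohrey, Maneth and Schmid~\cite[Section~3]{LMS25}.
Berkholz, Keppeler and Schweikardt~\cite{BKS18} start from the effective Hanf
normal form of~\cite{HKS16} and reduce to the enumeration of independent sets
in an auxiliary graph. Their result does not include the order, but is
stronger in other respects: it allows updates and modulo counting, and its
delay is polynomial in the arity of the query.

In this paper we keep both the query and the obvious algorithm, and only
shorten its loops. For each element $t$ we store a set $W_t$ of bounded size,
made of the first few elements of each neighborhood type from $t$ on. We show
that the least $b\ge t$ satisfying a formula $\psi(\bar a,b)$ is either close
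to $\bar a$ or in $W_t$. Taking for $t$ the first element of the domain
evaluates a quantifier. Taking for $t$ the successor of the current value
advances a free variable. Model checking, constant delay and lexicographical
order thus come from the same lemma. There is no normal form, no decomposition
of tuples into clusters and no merging of lists. Neither a locality theorem
nor a model checking algorithm is invoked: the little locality that we need is
proved directly.

Several ingredients are borrowed. Looking for a witness near the current tuple
or among a few representatives of each type goes back to Hanf's
argument~\cite{Hanf65,FSV95} and underlies the algorithm of~\cite{FG04}, which
is the closest to ours. That a tuple can rule out only boundedly many elements
of a list is used in~\cite{DG07,KS11,BKS18,LMS25}. Ordered enumeration by
computing the next value of one variable at a time is used for larger sparse
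classes in~\cite{KS20,SSV22}, on top of normal forms and more elaborate
pointer structures. Up to the radius, Lemma~\ref{lem-swap} is a special case
of Gaifman locality, and its proof is the usual halving argument for
Ehrenfeucht--Fra\"iss\'e games~\cite{Libkin04}; compare the exchange of
disjoint neighborhoods in~\cite{GS00} and the separation lemma of~\cite{DT26}.
Our contribution is to keep representatives for every final segment of the
domain, and to notice that this captures \emph{least} witnesses
(Lemma~\ref{lem-least}) and makes all other machinery unnecessary.

\section{Definitions.}

\subsection{Neighborhoods and first-order logic.}

All structures are finite and relational. A \emph{fact} of a structure $\cA$
is a relation symbol together with a tuple belonging to that relation. Two
distinct elements are adjacent in the \emph{Gaifman graph} of $\cA$ if some
fact contains both, and $\delta(a,b)\in\mathbb{N}\cup\{\infty\}$ is the
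distance in this graph. We call $\cA$ \emph{$d$-degree-bounded} if no element
has more than $d$ neighbors.

For a tuple $\bar a$, possibly empty, $N_r(\bar a)$ is the set of elements at
distance at most $r$ from some entry of $\bar a$. If $\cA$ is
$d$-degree-bounded then $|N_r(a)|\le(d+1)^r$ for each element $a$. The
\emph{$r$-neighborhood} $\cN_r(a)$ is the substructure induced by $N_r(a)$,
with its center $a$ as a constant. Every edge on a path of length at most $r$
starting at $a$ comes from a fact that meets $N_{r-1}(a)$, and such a fact
lies inside $N_r(a)$. Hence distances from $a$ are the same in $\cN_r(a)$ as
in $\cA$, and an isomorphism of $r$-neighborhoods preserves the distance to
the center.

Formulas of FO are built from relational atoms and equalities using $\neg$,
$\wedge$ and $\exists$. Expanding $\vee$ and $\forall$ changes the length
$|\phi|$ of a formula only by a constant factor. The \emph{rank} of a formula
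is the nesting depth of its quantifiers. The notation $\psi(\bar x)$ indicates
that the free variables of $\psi$ are among $\bar x$. For a query $\phi$ with
free variables $x_1,\dots,x_k$, the set of its \emph{answers} is
$\phi(\cA)=\{(a_1,\dots,a_k):\cA\models\phi(a_1,\dots,a_k)\}$.

\subsection{Model of computation and constant delay.}

As in~\cite{DG07,KS11}, algorithms run on a RAM with addition, at unit cost
per instruction. A structure is encoded by the list of its elements followed
by the list of its facts, and $\|\cA\|$ is the size of this encoding. If the
domain is linearly ordered, the elements are listed in increasing order. (The
order is not a relation of $\cA$.) Otherwise we order them as they are listed.
Replacing each element by its position takes linear time, using a table, or a
trie if elements are named by words. We therefore take the domain to be
$\{1,\dots,n\}$ with its usual order.

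An enumeration algorithm has a \emph{precomputation phase}, which builds an
index, and an \emph{enumeration phase}, which reads the index and outputs each
answer exactly once. Its \emph{delay} bounds the time spent in the second
phase before the first output, between two consecutive outputs, and after the
last one. A problem is in \CDlin if it has such an algorithm with linear
precomputation time, constant delay, and a constant number of working
registers in the enumeration phase.

\begin{thm}[\cite{DG07,KS11}]\label{thm-main}
  There is an algorithm which, given an FO query $\phi$ and a
  $d$-degree-bounded structure $\cA$, enumerates $\phi(\cA)$ in increasing
  lexicographical order with precomputation time at most $K\cdot\|\cA\|$,
  delay at most $K$, and at most $K$ working registers in the enumeration
  phase, where
  \[
    K=2^{(d+2)^{2^{O(|\phi|)}}}.
  \]
  In particular $K=2^{2^{2^{O(|\phi|)}}}$ for every fixed $d$, and for fixed
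  $d$ and $\phi$ the problem is in \CDlin.
\end{thm}

\section{FO query enumeration.}

Fix $\cA$ and a query $\phi$ with free variables $x_1,\dots,x_k$, and let
$\ell=|\phi|\ge2$. We discard the relations that $\phi$ does not mention,
which does not increase the degree. This leaves at most $\ell$ relations, each
of arity at most $\ell$. For $0\le i\le k$ let
\[
  \phi_i(x_1,\dots,x_i)=\exists x_{i+1}\cdots\exists x_k\,\phi .
\]
The sentence $\phi_0$ has at most $\ell$ quantifiers, and we may assume that
they bind distinct variables. By a \emph{subformula} $\psi(\bar x)$ we mean a
subformula of $\phi_0$, with $\bar x$ the list of the variables quantified
above it. Thus both the rank of $\psi$ and the length of $\bar x$ are at most
$\ell$. Set
\[
  r=2^{\ell},\qquad D=(d+2)^{2r+1},\qquad m=\ell D,
\]
so that $|N_{2r+1}(a)|\le D$ for every element $a$. The \emph{type} of $a$ is
the isomorphism class of $\cN_r(a)$.

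The first lemma says that two elements of the same type can be exchanged when
they are far from each other and from the parameters.

\begin{lem}\label{lem-swap}
  Let $b,b'$ have the same type, with $\delta(b,b')>2r+1$, and let $\bar a$
  have no entry in $N_r(b)\cup N_r(b')$. Then for every formula
  $\psi(\bar x,y)$ of rank at most $\ell$ we have $\cA\models\psi(\bar a,b)$
  iff $\cA\models\psi(\bar a,b')$.
\end{lem}

\begin{proof}
  Call $\min(\delta(c,b),\delta(c,b'))$ the \emph{height} of an element $c$.
  Let $f$ be an isomorphism from $\cN_r(b)$ to $\cN_r(b')$. The sets $N_r(b)$
  and $N_r(b')$ are disjoint and no fact meets both, so $\pi=f\cup f^{-1}$ is
  an automorphism of the substructure induced by their union. It exchanges $b$
  and $b'$, preserves heights, and is its own inverse.

  We prove the following by induction on the formula $\chi$, for every way of
  dividing its variables into two lists. \emph{Let $q,s\in\mathbb{N}$ with
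  $s+2^q\le r$. If $\chi$ has rank at most $q$, the entries of $\bar u$ have
  height at most $s$, and those of $\bar v$ have height greater than $s+2^q$,
  then}
  \[
    \cA\models\chi(\bar u,\bar v)\iff\cA\models\chi(\pi\bar u,\bar v).
  \]
  The lemma is the case $q=\ell$, $s=0$, $\bar u=b$, $\bar v=\bar a$.

  An atom that uses only $\bar v$ is unchanged, and one that uses only
  $\bar u$ is preserved by $\pi$. An atom that uses both is false on both
  sides, because an element of height greater than $s+1$ is neither equal nor
  adjacent to one of height at most $s$. Boolean connectives are immediate.

  Let $\chi=\exists z\,\theta$, let $c$ be a witness for the left side, and
  put $s'=s+2^{q-1}$. If $c$ has height at most $s'$, add it to $\bar u$. As
  $s'+2^{q-1}=s+2^q$, the induction hypothesis applies with $(q-1,s')$, and
  $\pi c$ is a witness for the right side. If $c$ has height greater than
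  $s'$, add it to $\bar v$. The induction hypothesis applies with $(q-1,s)$,
  and $c$ itself is a witness for the right side. For the converse, replace
  $\bar u$ by $\pi\bar u$.
\end{proof}

For $1\le t\le n+1$, let $W_t$ consist of the $m$ smallest elements of each
type in $\{t,\dots,n\}$, taking all of them when there are fewer than $m$.

\begin{lem}\label{lem-least}
  Let $\psi(\bar x,y)$ be a subformula. If $b$ is the least element such that
  $b\ge t$ and $\cA\models\psi(\bar a,b)$, then $b\in N_r(\bar a)\cup W_t$.
\end{lem}

\begin{proof}
  Suppose not. Since $b\notin W_t$, there are $m$ elements of the type of $b$
  in $\{t,\dots,b-1\}$. The set $N_{2r+1}(\bar ab)$ has at most $\ell D=m$
  elements, and $b$ is one of them, so it misses one of these $m$ smaller
  elements, say $b'$. As $b\notin N_r(\bar a)$, Lemma~\ref{lem-swap} applies
  and gives $\cA\models\psi(\bar a,b')$. This contradicts the minimality
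  of~$b$.
\end{proof}

It remains to turn Lemma~\ref{lem-least} into an algorithm.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  We measure costs in terms of $M=2^{\ell D^{\ell}}$, which is an upper bound
  on $r$, $m$, $\ell D^\ell$ and $D!$. Note that $M^{O(\ell)}$ is of the form
  required for $K$. Each $r$-neighborhood is isomorphic to a structure on
  $\{1,\dots,j\}$ with center $1$, for some $j\le D$, and for each $j$ there
  are at most $M$ such structures. So there are at most $DM$ types, and
  $|W_t|\le mDM\le M^3$.

  The precomputation phase has two steps. The first is a pass over the input
  that stores, for each element $a$, the list of the facts containing $a$.
  These facts lie inside $N_1(a)$, so there are at most $\ell(d+1)^\ell\le M$
  of them. (If $d$ is not supplied, we read the degree off these lists.) In
  time $M^{O(1)}$ we can now evaluate an atom, or compute $N_r(\bar a)$ for a
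  tuple of length at most $\ell$ by a breadth-first search that keeps the
  visited elements in a list. Within the same time we can decide whether two
  elements have the same type, by trying all of the at most $D!$ bijections
  between their neighborhoods.

  The second step computes $W_{n+1},W_n,\dots,W_1$, each as a list to which we
  keep a pointer in an array. We have $W_{n+1}=\emptyset$. To obtain $W_t$,
  copy $W_{t+1}$ and add $t$; if the list now has $m+1$ elements of the type
  of $t$, delete the largest of them. This takes time $M^{O(1)}$ for each $t$,
  so the whole precomputation takes time $M^{O(1)}\cdot\|\cA\|$.

  The enumeration phase uses two mutually recursive procedures on subformulas.
  The procedure $\Test(\psi,\bar a)$ decides whether $\cA\models\psi(\bar a)$.
  The procedure $\Next(\psi,\bar a,t)$ returns the least $b\ge t$ with
  $\cA\models\psi(\bar a,b)$, or $\bot$ if there is none.
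  \begin{itemize}
  \item $\Test(\psi,\bar a)$ evaluates an atom directly, and a negation or a
    conjunction by recursion. If $\psi=\exists y\,\theta$, it checks whether
    $\Next(\theta,\bar a,1)\ne\bot$.
  \item $\Next(\psi,\bar a,t)$ runs $\Test(\psi,\bar ab)$ for every $b\ge t$
    in $N_r(\bar a)\cup W_t$. It returns the least $b$ that passes, or $\bot$
    if none does.
  \end{itemize}
  Both are correct by induction on $\psi$, using Lemma~\ref{lem-least} for
  $\Next$. A call does $M^{O(1)}$ work of its own and makes at most $m+M^3$
  direct calls, and the recursion has depth $O(\ell)$. Hence either procedure
  runs in time and space $M^{O(\ell)}$.

  To enumerate, we stop at once if $\Test$ rejects the sentence $\phi_0$.
  Otherwise we call the following procedure on the empty tuple.
  \begin{tabbing}
    \qquad\=\quad\=\quad\=\quad\=\kill
    \>$\Enum(\bar a)$, where $\bar a=(a_1,\dots,a_i)$:\\
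    \>\>\textbf{if} $i=k$ \textbf{then} output $\bar a$ and return\\
    \>\>$b\gets\Next(\phi_{i+1},\bar a,1)$\\
    \>\>\textbf{while} $b\ne\bot$ \textbf{do}\\
    \>\>\>$\Enum(\bar ab)$\\
    \>\>\>$b\gets\Next(\phi_{i+1},\bar a,b+1)$
  \end{tabbing}
  By the definition of $\phi_{i+1}$, the loop visits, in increasing order,
  exactly those $b$ for which $\bar ab$ is a prefix of an answer. So $\Enum$
  is a left-to-right traversal of the tree of prefixes of answers, and it
  outputs $\phi(\cA)$ in lexicographical order without repetition.

  Every leaf of this tree is an answer. To pass from one leaf to the next, the
  traversal climbs at most $k$ levels and then descends at most $k$ levels,
  with at most one call to $\Next$ per move. Before the first output it only
  descends, and after the last one it only climbs. The delay is therefore at
  most $(2k+1)M^{O(\ell)}=M^{O(\ell)}$. Finally, the index is never modified,
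  and the only working memory is the recursion stack, which occupies
  $M^{O(\ell)}$ registers.
\end{proof}

\section{Conclusion}

On structures of bounded degree, the naive evaluation of a first-order query
becomes a constant delay algorithm once each loop is restricted to
$N_r(\bar a)\cup W_t$. This gives the theorem of~\cite{KS11}, with its triply
exponential constants, its constant working memory and its lexicographical
order, from an exchange argument and the pigeonhole principle. The index
depends on the query only through its length and the relation symbols it
mentions.

\end{document}
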